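\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb{C}}
\newcommand{\nQ}{\mathbb{Q}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\nA}{\mathbb{A}}
\newcommand{\nD}{\mathbb{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Ko}{\mathsf{K}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
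\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Sharp nullstellensatz and symbolic powers]{A sharp geometric nullstellensatz and symbolic powers on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niu proved a geometric nullstellensatz on any $n$-dimensional projective variety $X$ with an ample line bundle $L$, with exponent $n\cdot\deg_LX$ and with a multiplier ideal as an auxiliary factor. We lower the exponent to the optimal value $\deg_LX$. At the same time we enlarge the factor to an ideal which vanishes only where $X$ is not Cohen-Macaulay. We show that some factor is needed even on normal threefolds with Cartier canonical divisor, and we give a sharp exponent which works on every projective scheme with no factor. Finally, we prove that the power of the Jacobian ideal in the Takagi-Niu comparison of symbolic and ordinary powers cannot be lowered, in any codimension.
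\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed. It is $\nC$ in all statements about multiplier ideals and in the counterexamples, and has arbitrary characteristic elsewhere. Schemes are separated and of finite type over $k$, and varieties are integral schemes. For an ample line bundle $L$ on a projective scheme $X$, we write $\deg_LX$ for the $L$-degree of the top-dimensional cycle of $X$. The ideal of a subvariety $W$ is denoted by $\mf{q}_W$.

We begin with the nullstellensatz. Let $X$ be a complex projective variety of dimension $n$, and let $\mf{a}$ be an ideal sheaf with $\mf{a}\otimes L$ globally generated. Extending the theorem of Ein and Lazarsfeld \cite{EL} for nonsingular varieties, Niu \cite[Theorem 1.1]{Niu} proved that
\begin{equation}\label{eq:niu}
\widehat{\sI}(\sO_X)\cdot(\sqrt{\mf{a}})^{n\cdot\deg_LX}\subseteq\mf{a},
\end{equation}
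where $\widehat{\sI}(\sO_X)$ is the Mather-Jacobian multiplier ideal. When $X$ is normal and $\nQ$-Gorenstein, he proved the same with the usual multiplier ideal $\sI(\sO_X)$. We improve both factors on the left of (\ref{eq:niu}). To every scheme $X$ we attach an ideal $\mf{c}_X$, its \emph{Cohen-Macaulay conductor} (Definition \ref{d:cond}). On a variety, the zero set of $\mf{c}_X$ is exactly the non-Cohen-Macaulay locus.

\begin{theorem}\label{t:main}
Let $X$ be a projective scheme, $L$ an ample line bundle, and $\mf{a}$ an ideal sheaf such that $\mf{a}\otimes L$ is globally generated. Then
$$\mf{c}_X\cdot(\sqrt{\mf{a}})^{\deg_LX}\subseteq\mf{a}.$$
More precisely, there are subvarieties $W_i\subseteq V(\mf{a})$ and positive integers $r_i$ with
\begin{equation}\label{eq:prod}
\sum_i r_i\deg_LW_i\leq\deg_LX\qquad\text{and}\qquad \mf{c}_X\cdot\prod_i\mf{q}_{W_i}^{r_i}\subseteq\mf{a}.
\end{equation}
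If $X$ is a complex variety, then $\mf{c}_X$ contains $\widehat{\sI}(\sO_X)$. If $X$ is also normal and $\nQ$-Gorenstein, then $\mf{c}_X$ contains $\sI(\sO_X)$.
\end{theorem}

In particular the factor $n$ can be deleted from (\ref{eq:niu}) on every variety, and the resulting exponent is optimal. Ein and Lazarsfeld had suggested this exponent for nonsingular $X$. For very ample $L$ it is due to Jelonek \cite{Jel}, following Koll\'ar's work on projective space \cite{Kol}. The closest earlier result is the recent theorem of Li, Meng, Su and Zhu \cite{LMSZ}, who proved the case $\mf{c}_X=\sO_X$ of Theorem \ref{t:main}, that of equidimensional Cohen-Macaulay schemes. Their theorem does not cover other varieties, where (\ref{eq:niu}) still applies.

Our proof uses their strategy of successive cuts, leading Ext modules and Koszul complexes, which develops that of \cite{Kol}. What we add is to run this induction with coefficients in a complex which has maximal depth on any scheme. The failure of the Cohen-Macaulay property is then paid for only once, at the end, and a multiplier ideal suffices to pay for it.

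Niu asked whether the auxiliary ideal can be removed \cite[Remark 3.5(2)]{Niu}. It is pointed out in \cite[Example 4.4]{LMSZ} that the sharp bound can fail without the Cohen-Macaulay hypothesis. We show that even on normal varieties no exponent depending only on $n$ and $\deg_LX$ will do, and that $\mf{c}_X$ is the right ideal in (\ref{eq:prod}).

\begin{theorem}\label{t:opt}
\textup{(1)} For every $N$ there is a normal complex projective threefold $X$, with one singular point and with $K_X$ Cartier, carrying an ample line bundle $L$ and an ideal $\mf{a}$ such that $\deg_LX=4$, the sheaf $\mf{a}\otimes L$ is globally generated, and $(\sqrt{\mf{a}})^N\not\subseteq\mf{a}$.

\textup{(2)} Let $X$ be a projective variety of dimension $n$. Suppose that an ideal $\mf{b}$ can replace $\mf{c}_X$ in \textup{(\ref{eq:prod})} for all $L$ and $\mf{a}$, with $W_i$ and $r_i$ allowed to change. Then $\mf{b}\subseteq\sqrt{\mf{c}_X}$. If $\depth\sO_{X,x}\geq n-1$ at all closed points, as holds for all surfaces and all normal threefolds, then $\mf{b}\subseteq\mf{c}_X$.
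\end{theorem}

There is nevertheless a sharp bound with no auxiliary ideal. Put $X_0=X$ and let $X_{i+1}\subseteq X_i$ be the subscheme defined by $\mf{c}_{X_i}$. Corollary \ref{c:flag} shows that, on every projective scheme,
$$(\sqrt{\mf{a}})^{\deg_LX_0+\deg_LX_1+\cdots+\deg_LX_n}\subseteq\mf{a}.$$

We turn to symbolic powers. Let $\mf{q}$ be a nonzero radical ideal on a complex variety $X$ whose components have codimension at most $e$, and let $\mf{j}_X$ be the Jacobian ideal. For nonsingular $X$, Ein, Lazarsfeld and Smith \cite{ELS} proved $\mf{q}^{(me)}\subseteq\mf{q}^m$. In general, Hochster and Huneke \cite{HH} proved $\mf{j}_X^{m+1}\cdot\mf{q}^{(me)}\subseteq\mf{q}^m$ and asked whether the exponent $m+1$ can be lowered. Their Example 3.8 shows that it cannot go below $m-1$. Takagi \cite{Tak} and Niu \cite[Theorem 1.2]{Niu} lowered it to $m$. To our knowledge the value $m-1$ has remained undecided. We rule it out for all $m\geq 2$ and all $e$.

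\begin{theorem}\label{t:sym}
For all $m\geq2$ and $e\geq1$ there is a normal complex affine hypersurface $X$ and a radical ideal $\mf{q}$ of pure codimension $e$ on $X$ such that
$$\mf{j}_X^{m-1}\cdot\mf{q}^{(me)}\not\subseteq\mf{q}^m.$$
\end{theorem}

Section 2 defines $\mf{c}_X$ and compares it with multiplier ideals. Theorems \ref{t:main} and \ref{t:opt} are proved in Section 3. Section 4, which is independent of the others, contains the proof of Theorem \ref{t:sym}.

\section{Multiplier ideals and the Cohen-Macaulay conductor}

We first fix notation from duality theory \cite{RD}. Let $X$ be a scheme of dimension $n$, with dualizing complex $\omega_X^\bullet=p^!k$, where $p:X\to\Spec k$. The functor $\nD=R\mathscr{H}om(-,\omega_X^\bullet)$ is an involution of the bounded derived category of coherent sheaves. For a coherent sheaf $F$ one has
\begin{equation}\label{eq:dual}
\mathscr{E}xt^i(F,\omega_X^\bullet)=0\quad\text{for } i<-\dim\Supp F.
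\end{equation}
Let $\sH_i$ be the cohomology sheaf of $\omega_X^\bullet$ in degree $-i$. It vanishes unless $0\leq i\leq n$, and its support has dimension at most $i$. At a closed point $x$, the Matlis dual of its stalk is $H^i_{\mf{m}_x}(\sO_{X,x})$. With $\omega_X=\sH_n$, truncation gives a triangle
$$\omega_X[n]\xrightarrow{\ \alpha\ }\omega_X^\bullet\xrightarrow{\ \beta\ }\tau_{>-n}\,\omega_X^\bullet\longrightarrow\omega_X[n+1].$$
We set
$$C_X=\nD(\omega_X[n]),\qquad \iota=\nD(\alpha):\sO_X\longrightarrow C_X.$$
This is one of the maximal Cohen-Macaulay complexes discussed in \cite{IMSW}. On an affine open set $U=\Spec R$ we write $C$ for the corresponding complex of $R$-modules. Morphisms of complexes are taken in the derived category.

\begin{definition}\label{d:cond}
The \emph{Cohen-Macaulay conductor} $\mf{c}_X$ is the image of the map $\mathscr{E}xt^0(C_X,\sO_X)\to\sO_X$ given by composition with $\iota$. It is a coherent ideal. On $U=\Spec R$ it consists of those $c\in R$ for which multiplication by $c$ factors as $R\xrightarrow{\iota}C\to R$.
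\end{definition}

The ideal $\mf{c}_X$ is a close relative of the cohomological annihilators studied by Schenzel \cite{Sch}.

\begin{proposition}\label{p:ann}
One has
$$\prod_{0\leq i<n}\Ann\sH_i\ \subseteq\ \mf{c}_X\ \subseteq\ \bigcap_{0\leq i<n}\Ann\sH_i.$$
In particular $\dim V(\mf{c}_X)<n$, and a closed point $x$ lies in $V(\mf{c}_X)$ if and only if $\depth\sO_{X,x}<n$.
\end{proposition}

\begin{proof}
We work on an affine open set. By duality, $c\in\mf{c}_X$ if and only if multiplication by $c$ on $\omega_X^\bullet$ factors through $\alpha$, that is, if and only if $c\beta=0$. Since $\beta$ induces the identity on $\sH_i$ for $i<n$, we get the second inclusion. The module $\Hom(\omega_X^\bullet,\tau_{>-n}\,\omega_X^\bullet)$ has a filtration whose successive quotients are subquotients of $\Hom(\omega_X^\bullet,\sH_i[i])$ for $0\leq i<n$. This gives the first inclusion. The last statement follows from the properties of $\sH_i$ recalled above.
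\end{proof}

The next lemma is the only property of $C$ used in the nullstellensatz.

\begin{lemma}\label{l:van}
If $N$ is a finitely generated $R$-module with $\dim N<n-j$, then $\Ext^j_R(N,C)=0$.
\end{lemma}

\begin{proof}
Let $\omega$ and $\omega^\bullet$ be the restrictions of $\omega_X$ and $\omega^\bullet_X$ to $U$. By adjunction, $\Ext^j_R(N,C)=\Ext_R^{j-n}(N\otimes^L_R\omega,\omega^\bullet)$. This module has a finite filtration by subquotients of
$$\Ext_R^{j-n-q}\big(\Tor_q^R(N,\omega),\omega^\bullet\big),\qquad q\geq0.$$
These vanish by (\ref{eq:dual}), since $j-n-q<-\dim N$ and the Tor modules are supported in $\Supp N$.
\end{proof}

Now let $X$ be a complex variety, $\mf{b}$ a nonzero ideal and $t\geq0$. Take a log resolution $f:Y\to X$ of $\mf{j}_X\cdot\mf{b}$, and write $\mf{b}\sO_Y=\sO_Y(-E)$ and $\mf{j}_X\sO_Y=\sO_Y(-J_{Y/X})$. The Mather-Jacobian multiplier ideal of \cite{EIM,dFD} is
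$$\widehat{\sI}(\mf{b}^t)=f_*\sO_Y(\Delta),\qquad \Delta=\widehat{K}_{Y/X}-J_{Y/X}-\lfloor tE\rfloor,$$
where $\widehat{K}_{Y/X}$ is the Mather discrepancy divisor. If $X$ is normal and $\nQ$-Gorenstein, the usual multiplier ideal $\sI(\mf{b}^t)$ is obtained by taking $\Delta=\lceil K_Y-f^*K_X-tE\rceil$ instead. In both cases $f_*\sO_Y(\Delta)$ is an ideal of $\sO_X$, and
\begin{equation}\label{eq:locvan}
R^if_*\sO_Y(\Delta)=0\quad\text{for } i>0.
\end{equation}
For $\widehat{\sI}$ these facts are \cite[Corollary 2.14 and Theorem 3.5]{EIM}. For $\sI$ the vanishing is the relative Kawamata-Viehweg theorem.

The idea of viewing sections of a multiplier ideal as maps out of $Rf_*\sO_Y$, used in the next proof, appears in McDonald's work \cite{McD}.

\begin{proposition}\label{p:mult}
Let $\sJ$ be $\widehat{\sI}(\mf{b}^t)$ or, when it is defined, $\sI(\mf{b}^t)$. For every affine open set $U$ and every $c\in\sJ(U)$ there is a morphism $\lambda:C\to\sJ(U)$ with $\lambda\iota(1)=c$. In particular $\sJ\subseteq\mf{c}_X$.
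\end{proposition}

\begin{proof}
We may assume $X=U$. The natural map $\sO_X\to Rf_*\sO_Y$ is dual to the trace $Rf_*\omega_Y[n]\to\omega_X^\bullet$. By Grauert-Riemenschneider vanishing, the source of the trace is a sheaf placed in degree $-n$. Hence the trace factors through $\alpha$, and dually $\sO_X\to Rf_*\sO_Y$ factors through $\iota$. The section $c$ defines a map $\sO_Y\to\sO_Y(\Delta)$. By (\ref{eq:locvan}) we may take for $\lambda$ the composite
$$C_X\longrightarrow Rf_*\sO_Y\longrightarrow Rf_*\sO_Y(\Delta)=\sJ.$$
Composing with $\sJ\subseteq\sO_X$ shows that $c\in\mf{c}_X$.
\end{proof}

\section{Geometric nullstellensatz on a projective scheme}

We deduce Theorem \ref{t:main} from a statement with coefficients in an arbitrary module. The cuts in its proof are those of the St\"uckrad-Vogel intersection algorithm, and the Claim is our version of the induction in \cite{LMSZ}.

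\begin{proposition}\label{p:key}
Let $X$, $L$ and $\mf{a}$ be as in Theorem \ref{t:main}. There is an ideal $\mf{p}=\prod\mf{q}_{W_i}^{r_i}$, with $W_i\subseteq V(\mf{a})$ and $\sum r_i\deg_LW_i\leq\deg_LX$, which has the following property. If $U=\Spec R$ is an affine open set on which $L$ is trivial, $M$ is an $R$-module and $\lambda:C\to M$ is a morphism, then
$$\mf{p}(U)\cdot\lambda\iota(1)\subseteq\mf{a}(U)M.$$
\end{proposition}

\begin{proof}
Let $n=\dim X$. We construct closed subschemes $D_0\supseteq Y_0\supseteq D_1\supseteq Y_1\supseteq\cdots$, starting with $D_0=X$. Given $D_j$, let $T_j\subseteq\sO_{D_j}$ be the ideal of sections supported on $V(\mf{a})$, and let $Y_j\subseteq D_j$ be the subscheme it defines. No associated point of $Y_j$ lies in $V(\mf{a})$. Since $\mf{a}\otimes L$ is globally generated, a general section $s_{j+1}\in H^0(X,\mf{a}\otimes L)$ vanishes at none of these points. Put $D_{j+1}=Y_j\cap V(s_{j+1})$. We obtain exact sequences
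\begin{gather}
0\longrightarrow T_j\longrightarrow\sO_{D_j}\longrightarrow\sO_{Y_j}\longrightarrow0,\label{eq:s1}\\
0\longrightarrow\sO_{Y_j}\otimes L^{-1}\xrightarrow{\,s_{j+1}\,}\sO_{Y_j}\longrightarrow\sO_{D_{j+1}}\longrightarrow0.\label{eq:s2}
\end{gather}
In particular $\dim D_j\leq n-j$ and $D_{n+1}=\emptyset$.

For a coherent sheaf $F$ with support of dimension at most $n-j$, let $d_j(F)$ be the $L$-degree of its $(n-j)$-dimensional cycle. Comparing Hilbert polynomials in (\ref{eq:s1}) and (\ref{eq:s2}) gives
$$d_j(\sO_{D_j})=d_j(T_j)+d_{j+1}(\sO_{D_{j+1}})\quad\text{for }j<n,\qquad d_n(\sO_{D_n})\geq d_n(T_n).$$
Hence $\sum_{j=0}^nd_j(T_j)\leq\deg_LX$. Define $\mf{p}_j=\prod_W\mf{q}_W^{r_W}$, where $W$ runs over the $(n-j)$-dimensional components of $\Supp T_j$ and $r_W$ is the length of $T_j$ at the generic point of $W$. Then $\mf{p}=\mf{p}_0\cdots\mf{p}_n$ satisfies the required degree bound. Moreover $\mf{p}_jT_j$ vanishes at the generic point of each such $W$, so
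\begin{equation}\label{eq:small}
\dim\Supp(\mf{p}_jT_j)<n-j.
\end{equation}

Now restrict to $U$ and trivialize $L$, so that $s_j$ becomes an element $f_j\in\mf{a}(U)$. Put $A_j=\sO_{Y_j}(U)$ and $B_j=\sO_{D_j}(U)$, and write $T_j$ also for $T_j(U)$. Let $\Ko_j$ be the Koszul complex of $f_1,\dots,f_j$, placed in degrees $-j,\dots,0$, with $\Ko_0=R$. Since $f_1,\dots,f_j$ annihilate $B_j$, there are augmentations
$$\epsilon_j:\Ko_j\to B_j,\qquad \bar\epsilon_j:\Ko_j\xrightarrow{\epsilon_j}B_j\to A_j.$$
The complex $\Ko_{j+1}$ is the cone of $f_{j+1}$ on $\Ko_j$, so it has a projection $\partial:\Ko_{j+1}\to\Ko_j[1]$. Define morphisms $\xi_j:\Ko_j\to C[j]$ by $\xi_0=\iota$ and $\xi_{j+1}=\xi_j[1]\circ\partial$. Thus $\xi_j$ is, up to sign, the projection $\Ko_j\to R[j]$ onto the last term followed by $\iota[j]$. Fix elements $b_j\in\mf{p}_j(U)$ for $0\leq j\leq n$.

\begin{claim}
For $0\leq j\leq n+1$, the morphism $b_0\cdots b_{j-1}\,\xi_j$ factors through $\epsilon_j$.
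\end{claim}

\begin{proof}[Proof of Claim]
For $j=0$ the map $\epsilon_0$ is the identity. Suppose that $j\leq n$ and $b_0\cdots b_{j-1}\xi_j=\theta\circ\epsilon_j$ for some $\theta:B_j\to C[j]$. The restriction of $b_j\theta$ to $T_j$ is the composite
$$T_j\xrightarrow{\ b_j\ }b_jT_j\hookrightarrow B_j\xrightarrow{\ \theta\ }C[j].$$
It is zero, because $\Ext^j_R(b_jT_j,C)=0$ by (\ref{eq:small}) and Lemma \ref{l:van}. By (\ref{eq:s1}), $b_j\theta$ is therefore induced by a morphism $\theta':A_j\to C[j]$, and $b_0\cdots b_j\xi_j=\theta'\circ\bar\epsilon_j$.

The chain map $\bar\epsilon_j$ commutes with $f_{j+1}$, so it induces a map between the cones of $f_{j+1}$ on $\Ko_j$ and on $A_j$. By (\ref{eq:s2}) the second cone is quasi-isomorphic to $B_{j+1}$, and the induced map is $\epsilon_{j+1}$. Hence $\bar\epsilon_j[1]\circ\partial=\partial'\circ\epsilon_{j+1}$, where $\partial':B_{j+1}\to A_j[1]$ is the connecting morphism. We conclude that
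$$b_0\cdots b_j\,\xi_{j+1}=\theta'[1]\circ\bar\epsilon_j[1]\circ\partial=\theta'[1]\circ\partial'\circ\epsilon_{j+1}.\qedhere$$
\end{proof}

Since $B_{n+1}=0$, the Claim gives $b_0\cdots b_n\xi_{n+1}=0$. On the other hand
$$\Hom(\Ko_{n+1},M[n+1])=M/(f_1,\dots,f_{n+1})M,$$
and under this identification $\lambda[n+1]\circ\xi_{n+1}$ is the class of $\pm\lambda\iota(1)$. Thus $b_0\cdots b_n\,\lambda\iota(1)\in\mf{a}(U)M$. The products $b_0\cdots b_n$ generate $\mf{p}(U)$, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:key} with $M=R$ gives (\ref{eq:prod}). We have $\sqrt{\mf{a}}\subseteq\mf{q}_{W_i}$ for all $i$, and $\sum r_i\leq\deg_LX$ because $L$ is ample. Hence $(\sqrt{\mf{a}})^{\deg_LX}\subseteq\mf{p}$. The assertions on multiplier ideals are in Proposition \ref{p:mult}.
\end{proof}

For multiplier ideals the proof gives more. The second part of the next corollary improves the exponent $(n+1)\deg_LX$ of \cite[Corollary 3.2]{Niu}.

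\begin{corollary}\label{c:coef}
Let $X$ be a complex projective variety and $L$ an ample line bundle.
\begin{itemize}
\item[(1)] Let $\sJ$ be as in Proposition \ref{p:mult}. If $\mf{a}\otimes L$ is globally generated, then $\sJ\cdot(\sqrt{\mf{a}})^{l\cdot\deg_LX}\subseteq\sJ\cdot\mf{a}^l$ for all $l\geq1$.
\item[(2)] If $\mf{j}_X\otimes L$ is globally generated, then $(\sqrt{\mf{j}_X})^{2\deg_LX}\subseteq\mf{j}_X$.
\end{itemize}
\end{corollary}

\begin{proof}
Propositions \ref{p:mult} and \ref{p:key}, with $M=\sJ(U)$, give (1) for $l=1$. The general case follows by iteration. By (1) and the determinant trick, $(\sqrt{\mf{j}_X})^{\deg_LX}$ lies in the integral closure of $\mf{j}_X$. That ideal lies in $f_*\sO_Y(-J_{Y/X})\subseteq\widehat{\sI}(\sO_X)$, since $\widehat{K}_{Y/X}$ is effective. Now Theorem \ref{t:main} gives (2).
\end{proof}

Because Theorem \ref{t:main} holds for all schemes, it can be applied again to $V(\mf{c}_X)$. The resulting exponent is similar in spirit to the homological degree of Vasconcelos \cite{Vas}. An empty scheme has degree $0$.

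\begin{corollary}\label{c:flag}
Let $X$, $L$ and $\mf{a}$ be as in Theorem \ref{t:main}, with $\dim X=n$. Put $X_0=X$ and $X_{i+1}=V(\mf{c}_{X_i})\subseteq X_i$. Then
$$(\sqrt{\mf{a}})^{\deg_LX_0+\cdots+\deg_LX_n}\subseteq\mf{a}.$$
\end{corollary}

\begin{proof}
We have $\dim X_1<n$ by Proposition \ref{p:ann}, and $\mf{a}\sO_{X_1}\otimes L$ is globally generated. By induction on the dimension, $(\sqrt{\mf{a}})^{\deg_LX_1+\cdots+\deg_LX_n}\subseteq\mf{a}+\mf{c}_X$. Multiply by $(\sqrt{\mf{a}})^{\deg_LX}$ and apply Theorem \ref{t:main}.
\end{proof}

\begin{example}
The exponent in Corollary \ref{c:flag} is attained on varieties with $\deg_LX_1$ arbitrarily large. Let $Y\subset\nP^3_{\nC}$ be the surface $v^r=wz_0^{r-1}$. Its chart $z_0=1$ is a plane with coordinates $v,z_1$. For $i=0,1$ let $B_i$ be the subscheme $v^r=z_1-i=0$ of this plane. Identify both with $B=\Spec\nC[v]/(v^r)$, and let $X$ be obtained from $Y$ by gluing $B_0$ to $B_1$ \cite{Fer}. Descend $\sO_Y(1)$ to a line bundle $L$ on $X$ by declaring $z_0+z_1$ to be a generator at the glued point $x$. Then $L$ is ample and $\deg_LX=r$.

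As $Y$ is Cohen-Macaulay and $\sO_Y/\sO_X\cong\sO_B$, we have $H^1_{\mf{m}_x}(\sO_{X,x})\cong\sO_B$. So $X_1=B$ by Proposition \ref{p:ann}, and the exponent of the corollary is $2r$. The section $w$ descends to $L$, and the ideal $\mf{a}$ it defines is generated at $x$ by $v^r/(1+z_1)$. Hence $v^N\in\mf{a}_x$ if and only if $v^{N-r}(1+z_1)\in\sO_{X,x}$, which happens exactly when $N\geq2r$.
\end{example}

We now show that the auxiliary ideal is needed.

\begin{proof}[Proof of Theorem \ref{t:opt}(1)]
Let $\Gamma$ be a hyperelliptic curve of genus $\gamma\geq\max(N,2)$. Let $\phi$ be a rational function on $\Gamma$ with polar divisor $p+q$, where $p\neq q$. Consider the ruled surface $\pi:P=\nP(\sO_\Gamma(p)\oplus\sO_\Gamma(q))\to\Gamma$. Its tautological class $A$ is ample, $A^2=2$, and $K_P=-2A+\pi^*(K_\Gamma+p+q)$. The section ring of $A$ is the bigraded ring
$$R=\bigoplus_{a,b\geq0}H^0(\Gamma,ap+bq)\,x^ay^b.$$
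Put $g=\phi xy\in R$. Then $g^j\in(x,y)R$ if and only if
\begin{equation}\label{eq:hyp}
\phi^j\in H^0\big((j-1)p+jq\big)+H^0\big(jp+(j-1)q\big).
\end{equation}
The space $H^0(\gamma p+\gamma q)$ has dimension $\gamma+1$, so it has basis $1,\phi,\dots,\phi^\gamma$. For $j=\gamma$, both summands in (\ref{eq:hyp}) are therefore spanned by $1,\phi,\dots,\phi^{\gamma-1}$, and (\ref{eq:hyp}) fails. For $j=\gamma+1$, Riemann-Roch shows that both summands have dimension $\gamma+2$ and their intersection has dimension $\gamma+1$. Their sum is then all of $H^0(jp+jq)$, which has dimension $\gamma+3$. Thus
\begin{equation}\label{eq:g}
g^{\gamma+1}\in(x,y)R,\qquad g^\gamma\notin(x,y)R.
\end{equation}

Choose $l$ so large that $M=lA-\pi^*(K_\Gamma+p+q)$ is very ample. Let $\rho:S\to P$ be the double cover with $\rho_*\sO_S=\sO_P\oplus\sO_P(-M)$ branched along a smooth member of $|2M|$. Then $S$ is a smooth connected surface, $A'=\rho^*A$ is ample, $(A')^2=4$, and $K_S=(l-2)A'$. The section ring $R'$ of $A'$ contains $R$ as a direct summand of $R$-modules. Hence (\ref{eq:g}) also holds in $R'$.

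Let $X=\Proj R'[z]$, with $\deg z=1$, be the projective cone over $(S,A')$. It is a normal threefold, smooth away from its vertex, and $K_X$ is Cartier because $K_S$ is a multiple of $A'$ (see \cite[Section 3.1]{KolS}). The divisor $z=0$ is a copy of $S$ in the smooth locus, with normal bundle $A'$. It defines an ample line bundle $L$ with $\deg_LX=4$, and $x,y$ are sections of $L$. Let $\mf{a}$ be the ideal they generate. On the open set $\{z\neq0\}=\Spec R'$ we have $\mf{a}=(x,y)R'$. So $(\sqrt{\mf{a}})^\gamma\not\subseteq\mf{a}$ by (\ref{eq:g}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}(2)]
We may assume $\mf{b}\neq0$. Let $x$ be a closed point whose local ring $(R,\mf{m})$ has depth $t<n$. Note that $t\geq 1$, as $X$ is a variety. We show that $\mf{b}_x$ annihilates the nonzero module $H^t_{\mf{m}}(R)$. Both assertions follow from this and Proposition \ref{p:ann}. Indeed, under the depth hypothesis that proposition gives $\mf{c}_X=\Ann\sH_{n-1}$.

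Fix $N\geq1$. Choose an ample $L$ such that $\mf{m}_x^N\otimes L$ is globally generated and its sections embed $X\setminus\{x\}$ in a projective space. Let $\mf{a}$ be generated by $t$ general sections $s_1,\dots,s_t$ of $\mf{m}_x^N\otimes L$. Since $\depth R=t$, the point $x$ is not associated to $V(s_1,\dots,s_i)$ for $i<t$, and the sections form a regular sequence. By Bertini's theorem, $V(\mf{a})\setminus\{x\}$ is integral of dimension $n-t\geq1$ and is not contained in $V(\mf{b})$. Every component of $V(\mf{a})$ has dimension at least $n-t$. So $W=V(\mf{a})_{\rm red}$ is irreducible, and $\deg_LW=\deg_LX$.

By hypothesis $\mf{b}\cdot\prod\mf{q}_{W_i}^{r_i}\subseteq\mf{a}\subseteq\mf{q}_W$ for some $W_i\subseteq W$ satisfying the degree bound in (\ref{eq:prod}). Since $\mf{b}\not\subseteq\mf{q}_W$, some $W_i$ equals $W$. The degree bound then forces the product to be $\mf{q}_W$. So $\mf{b}$ annihilates $\mf{q}_W/\mf{a}$, whose stalk at $x$ contains $H^0_{\mf{m}}(R/\mf{a}_x)$. The long exact sequences of the regular sequence $s_1,\dots,s_t$ give
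$$H^0_{\mf{m}}(R/\mf{a}_x)\cong\big(0:_{H^t_{\mf{m}}(R)}\mf{a}_x\big)\supseteq\big(0:_{H^t_{\mf{m}}(R)}\mf{m}^N\big).$$
As $N$ is arbitrary, $\mf{b}_x$ annihilates $H^t_{\mf{m}}(R)$.
\end{proof}

\begin{remark}
(1) The exponent in Theorem \ref{t:main} is optimal in every dimension, by a classical example (cf. \cite{Kol}). On $\nP^n$ take $L=\sO(d)$ and
$$\mf{a}=(x_1^d,\ x_1x_0^{d-1}-x_2^d,\ \dots,\ x_{n-1}x_0^{d-1}-x_n^d).$$
The quotient by $\mf{a}$ at $(1:0:\cdots:0)$ is $k[x_n]/(x_n^{d^n})$.

(2) By Theorems \ref{t:main} and \ref{t:opt}(2), the product formula (\ref{eq:prod}) holds on a projective variety without an auxiliary ideal, for all $L$ and $\mf{a}$, if and only if the variety is Cohen-Macaulay. This is a converse to the product formula of \cite{LMSZ}.

(3) Theorem \ref{t:opt}(2) concerns the product formula, not the weaker inclusion for $\sqrt{\mf{a}}$. Without the depth hypothesis it determines the best auxiliary ideal only up to radical. We do not know whether $\mf{c}_X$ is always the largest one.
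\end{remark}

\section{Comparison of symbolic and ordinary powers: the Jacobian exponent}

We work over $\nC$ and fix $m\geq2$ and $e\geq1$. The hypersurface of Theorem \ref{t:sym} will have a normal crossing divisor as its tangent cone. On the components of this divisor we construct polynomials $h_i$ which agree on double intersections only up to $m$-th roots of unity. Their $m$-th powers glue to an element of $\mf{q}^{(me)}$. The $h_i$ themselves do not glue, and this forces the elements of $\mf{q}$ to vanish to high order at the origin.

Put $d=me(e+1)$, so $d\geq4$. On $\nA^d$ with coordinates $y_1,\dots,y_d$, let $F=y_1\cdots y_d$ and $H_i=V(y_i)$. Choose $\zeta\neq1$ with $\zeta^m=1$, and complex numbers $a_{jl}$, for $j<l$, which are algebraically independent over $\nQ$. Define
$$Q_{jl}=(y_j-a_{jl}y_l)(y_j-\zeta a_{jl}^{-1}y_l),\qquad h_i=\prod_{j<l,\ \ i\notin\{j,l\}}Q_{jl}.$$
Each $h_i$ is a form of degree $\delta=(d-1)(d-2)$ not involving $y_i$.

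The form $Q_{jl}$ restricts to $y_j^2$ on $H_l$ and to $\zeta y_l^2$ on $H_j$. So for $i<l$, the restrictions of $h_i$ and $h_l$ to $H_i\cap H_l$ are $\zeta^{d-l}$ and $\zeta^{d-i-1}$ times the same polynomial. That is,
\begin{equation}\label{eq:glue}
h_i=\zeta^{i+1-l}h_l\quad\text{on }H_i\cap H_l,\qquad i<l.
\end{equation}
In particular $h_i^m=h_l^m$ on $H_i\cap H_l$. Hence there is a form $u$ of degree $m\delta$ with
$$u|_{H_i}=h_i^m\quad\text{for all }i.$$
To obtain it, give each monomial not involving $y_i$ the coefficient it has in $h_i^m$.

We regard the two linear factors of $Q_{jl}$ as two \emph{edges} joining the vertices $j$ and $l$ of a multigraph on $\{1,\dots,d\}$. A \emph{forest} is a set $G$ of edges containing no cycle, where two parallel edges count as a cycle. Its \emph{trees} are its connected components, isolated vertices included. The common zero set $\Phi_G$ of the edges of $G$ is a linear space of codimension $|G|$. It has one coordinate for each tree, and each $y_j$ restricts to a nonzero multiple of the coordinate of its tree.

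An edge joining two different trees thus restricts on $\Phi_G$ to a combination of two coordinates, with both coefficients nonzero. Two distinct such edges have non-proportional restrictions. Otherwise they would join the same two trees and, together with some edges of $G$, form a cycle whose equations have a solution with all coordinates nonzero. Going around the cycle, a nonconstant Laurent monomial in the $a_{jl}$ would equal a root of unity, which is impossible.

For $0\leq r\leq e$, let $Z_r$ be the union of the linear spaces $\Phi_G\cap H_i$, where $G$ is a forest with $r$ edges and $i$ is an isolated vertex of $G$. It has pure codimension $r+1$ in $\nA^d$. We have $Z_0=V(F)$ and $Z_1=V(F,u)\supseteq Z_e$. Put
$$\nu=\delta+d-e(e+1).$$

\begin{lemma}\label{l:deg}
Every form $s$ of degree less than $\nu$ which vanishes on $Z_e$ is divisible by $F$.
\end{lemma}

\begin{proof}
It suffices to show, for $0\leq r<e$, that if $s$ vanishes on $Z_{r+1}$ then it vanishes on $Z_r$. Fix a forest $G$ with $r$ edges, and write $\Phi=\Phi_G$. Let $I$ be its set of isolated vertices, so that $|I|\geq d-2r\geq4$.

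Let $w$ be the product of the $Q_{jl}$ with $j$ and $l$ in the same tree. Then $\deg w\leq r(r+1)$, and $w$ involves no $y_i$ with $i\in I$. For $i\in I$ we have $h_i=wg_i$, where $g_i$ is the product of the edges which avoid $i$ and join different trees. Cancelling $w$, we see that the $g_i$ also satisfy (\ref{eq:glue}).

Adding a linear factor of $g_i$ to $G$ gives a forest with $r+1$ edges in which $i$ is still isolated. So $s|_{\Phi\cap H_i}$ is divisible by each of these factors. They are pairwise non-proportional on $\Phi\cap H_i$, and hence
$$s=g_it_i\quad\text{on }\Phi\cap H_i.$$
Here $t_i$ is either zero or a form with
\begin{equation}\label{eq:degt}
\deg t_i<\nu-\delta+r(r+1)\leq d-2(r+1)\leq|I|-2.
\end{equation}

Let $i<l$ be in $I$. No factor of $g_i$ vanishes identically on $\Phi\cap H_i\cap H_l$, since each involves two coordinates of $\Phi$ other than $y_i$. So (\ref{eq:glue}) gives $t_l=\zeta^{i+1-l}t_i$ on this space. For $i<j<l$ in $I$ it follows that, on $\Phi\cap H_i\cap H_j\cap H_l$,
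$$t_l=\zeta^{j+1-l}t_j=\zeta^{i+2-l}t_i=\zeta t_l.$$
As $\zeta\neq1$, all three of $t_i$, $t_j$ and $t_l$ vanish there.

Thus for each $i\in I$, the form $t_i$ vanishes wherever two of the coordinates $y_j$ with $j\in I\setminus\{i\}$ vanish. Each monomial of $t_i$ is therefore divisible by at least $|I|-2$ of these coordinates. By (\ref{eq:degt}) we get $t_i=0$, so $s$ vanishes on $\Phi\cap H_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sym}]
Consider the hypersurface $X'=V(F-u)\subset\nA^d$. For each $i$ write $F=y_iF_i$ and $u=h_i^m+y_iv_i$, so that
\begin{equation}\label{eq:local}
F-u=y_i(F_i-v_i)-h_i^m.
\end{equation}
The form $F_i$ is nonzero on every component $\Phi_G\cap H_i$ of every $Z_r$, and $v_i$ is a form of larger degree. Hence $F_i-v_i$ is a unit at the generic point of such a component.

On $X'$, Euler's formula gives $\sum_j y_j\,\partial(F-u)/\partial y_j=(d-m\delta)F$. So the singular locus of $X'$ lies in $V(F,u)=Z_1$. By (\ref{eq:local}), $\partial(F-u)/\partial y_i=F_i-v_i$ on $H_i$, and thus $X'$ is smooth at the generic points of $Z_1$. It follows from Serre's criterion that $X'$ is normal. Let $X$ be its connected component through the origin. This is a normal hypersurface containing $Z_e$, and $Z_e$ has pure codimension $e$ in $X$. Let $\mf{q}$ be the radical ideal of $Z_e$ on $X$.

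Let $\eta$ be the generic point of a component $\Phi_G\cap H_i$ of $Z_e$. The $e$ edges of $G$ are factors of $h_i$ and vanish at $\eta$, so $h_i\in\mf{m}_\eta^e$. By (\ref{eq:local}), in $\sO_{X,\eta}$ we have
$$u=F=\frac{F_i}{F_i-v_i}\,h_i^m\in\mf{m}_\eta^{me}.$$
Therefore $u\in\mf{q}^{(me)}$.

Now let $\mf{m}$ be the maximal ideal of $\sO_{X,0}$. Its associated graded ring is $\nC[y_1,\dots,y_d]/(F)$. The ideal of $Z_e$ in the polynomial ring is homogeneous. By Lemma \ref{l:deg} it is generated by $F$ and forms of degree at least $\nu$. On $X$ we have $F=u$, and $\deg u\geq2\delta\geq\delta+d\geq\nu$. Hence $\mf{q}\,\sO_{X,0}\subseteq\mf{m}^\nu$, and
$$\mf{q}^m\sO_{X,0}\subseteq\mf{m}^{m\nu},\qquad m\nu=m\delta+(m-1)d.$$
On the other hand, $\theta=\partial(F-u)/\partial y_1$ lies in $\mf{j}_X$. The lowest-degree part of the polynomial $\theta^{m-1}u$ is $F_1^{m-1}u$. This does not vanish on $H_1$, so it is not divisible by $F$. Thus the $\mf{m}$-adic order of $\theta^{m-1}u$ is exactly
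$$m\delta+(m-1)(d-1)<m\nu.$$
We conclude that $\theta^{m-1}u\notin\mf{q}^m$.
\end{proof}

\begin{remark}
(1) The associated graded ring of $\sO_{X,0}$ is reduced, so the powers of $\mf{m}$ are integrally closed. Hence $\mf{j}_X^{m-1}\cdot\mf{q}^{(me)}$ is not even contained in the integral closure of $\mf{q}^m$.

(2) Niu's theorem states that $\widehat{\sI}(\mf{j}_X^{m-1})\cdot\mf{q}^{(me)}\subseteq\mf{q}^m$, and one has $\widehat{\sI}(\sO_X)\cdot\mf{j}_X^{m-1}\subseteq\widehat{\sI}(\mf{j}_X^{m-1})$. So the exponent $m-1$ does suffice when $\widehat{\sI}(\sO_X)=\sO_X$. Since hypersurfaces are Cohen-Macaulay, Theorem \ref{t:sym} shows that here, in contrast with the nullstellensatz, $\widehat{\sI}(\sO_X)$ cannot be replaced by $\mf{c}_X$.
\end{remark}

\begin{thebibliography}{LMSZ}

\bibitem[dFD]{dFD} T. de Fernex and R. Docampo, \emph{Jacobian discrepancies and rational singularities}, J. Eur. Math. Soc. 16 (2014), 165--199.

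\bibitem[EIM]{EIM} L. Ein, S. Ishii and M. Musta\c{t}\u{a}, \emph{Multiplier ideals via Mather discrepancy}, arXiv:1107.2192.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{A geometric effective Nullstellensatz}, Invent. Math. 137 (1999), 427--448.

\bibitem[ELS]{ELS} L. Ein, R. Lazarsfeld and K. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. 144 (2001), 241--252.

\bibitem[Fer]{Fer} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003), 553--585.

\bibitem[Har]{RD} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. 147 (2002), 349--369.

\bibitem[IMSW]{IMSW} S. Iyengar, L. Ma, K. Schwede and M. Walker, \emph{Maximal Cohen-Macaulay complexes and their uses: a partial survey}, arXiv:2106.08173.

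\bibitem[Jel]{Jel} Z. Jelonek, \emph{On the effective Nullstellensatz}, Invent. Math. 162 (2005), 1--17.

\bibitem[Ko1]{Kol} J. Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. 1 (1988), 963--975.

\bibitem[Ko2]{KolS} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[LMSZ]{LMSZ} Z. Li, X. Meng, X. Su and L. Zhu, \emph{Sharp effective Nullstellensatz for projective Cohen-Macaulay schemes}, arXiv:2610.34946.

\bibitem[McD]{McD} P. McDonald, \emph{Multiplier ideals and klt singularities via (derived) splittings}, preprint, 2023.

\bibitem[Niu]{Niu} W. Niu, \emph{Geometric nullstellensatz and symbolic powers on arbitrary varieties}, arXiv:1301.4510.

\bibitem[Sch]{Sch} P. Schenzel, \emph{Cohomological annihilators}, Math. Proc. Cambridge Philos. Soc. 91 (1982), 345--350.

\bibitem[Tak]{Tak} S. Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. 128 (2006), 1345--1362.

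\bibitem[Vas]{Vas} W. Vasconcelos, \emph{The homological degree of a module}, Trans. Amer. Math. Soc. 350 (1998), 1167--1179.

\end{thebibliography}

\end{document}
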